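\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\area}{area}

\title{A Short Proof of the Sphere Inspection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ghomi and Wenk that a closed
space curve needs length $4\pi$ to enclose a unit sphere in its convex hull,
and that only the baseball curve attains this bound. The inequality follows
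from one identity for polygons. The same identity, together with some linear
algebra and the Jordan curve theorem, determines the extremal curve.
\end{abstract}

\maketitle

\section{Introduction}

How long must a closed path around a ball be if every point of the surface
is to be visible from somewhere on the path? Visibility here amounts to the
requirement that the convex hull of the path contain the ball. In 1996
Zalgaller \cite{zalgaller} conjectured that for the unit ball the best path
is the \emph{baseball curve}
\[
B:=\big\{(\pm1,y,z)\mid y^2+z^2=1,\ z\geq0\big\}\cup
   \big\{(x,\pm1,z)\mid x^2+z^2=1,\ z\leq0\big\}.
\]
These four unit semicircles join with vertical tangents to form a simple
closed $\C^{1,1}$ curve of length $4\pi$ on the sphere of radius $\sqrt2$.
Ghomi \cite{ghomi} obtained the lower bound $6\sqrt3$, and Ghomi and Wenk
\cite{gw1} proved the conjecture. We give a new proof of their result, in
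the stronger form which they established later \cite{gw2}:

\begin{thm}[Ghomi--Wenk]\label{thm:main}
Suppose that a closed curve $\gamma$ in $\R^3$ has length $0<L<\infty$, and
let $r$ be the radius of a largest ball in its convex hull. Then
\begin{equation}\label{eq:main}
L\geq4\pi r.
\end{equation}
If $L=4\pi r$, then the arclength parameterization of $\gamma$ runs exactly
once around a congruent copy of $rB$.
\end{thm}

In \cite{gw1} the radius is the supremum $r_0$ over those spheres in the
convex hull which do not meet $\gamma$. Since $r_0\leq r$, Theorem
\ref{thm:main} gives $L\geq4\pi r_0$, with equality only if $r_0=r$. So it
contains \cite[Thm.~1.1]{gw1}, including the description of the extremal
curve.

The proofs in \cite{gw1,gw2}, which are the only earlier ones known to us,
unfold a length minimizer into the plane, cut it into spirals, and estimate
each spiral by further variational arguments. For the case of equality they
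go on to prove $\C^{1,1}$ regularity, and locate the semicircles by means of
nested partitions. None of these steps is needed below. We approximate
$\gamma$ by a polygon, and slide its vertices away from the center of the
ball until the length is least (Section \ref{sec:prelim}). Counting maxima
minus minima of linear functions on this polygon then expresses its excess
length over $4\pi r$ as a sum of two nonnegative terms, which proves
\eqref{eq:main} (Section \ref{sec:formula}). When equality holds, both terms
vanish in the limit, and we obtain a spherical curve (Section
\ref{sec:limit}). Its points are sums of vectors drawn from two mutually
obtuse sets. These sets have to be planar, and the equations of $B$ follow
(Section \ref{sec:spherical}). Beyond basic facts on length and convexity,
we use only the Arzel\`a--Ascoli and Jordan curve theorems.

Several ingredients have precedents. The integral computed in Section
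\ref{sec:formula} is half the \emph{horizon} introduced in \cite{ghomi}. Our
formula for it is an exact counterpart, for space polygons, of an estimate
for planar spirals in \cite[Lem.~9.3]{gw1}, and outward radial deformations
occur in \cite[Prop.~4.3]{gw1}. Averaging the number of critical points of
linear functions on a polygon goes back to Milnor \cite{milnor}, and the
signed count to Banchoff \cite{banchoff}. The four-point condition of
Section \ref{sec:limit} and the pairs of supporting caps of Section
\ref{sec:spherical} appear in \cite[Sec.~10]{gw1}. Such caps also underlie
the classification of sphere-filling ropes by Gerlach and von der Mosel
\cite{gvdm}, whose list includes the baseball curve. For recent work on
neighboring questions see \cite{pimentel} on spherical curves, and
\cite{bcwl} on curves of given width. We do not rely on any result from
these papers.

\section{Preliminaries: Taut Polygons}\label{sec:prelim}

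Let $o$ be the origin of $\R^3$ and $\S^2$ the unit sphere about $o$. For
$X\subset\R^3$ we write $\conv(X)$ for the convex hull, and put
$\cone(X):=\{\lambda x\mid x\in X,\ 0\leq\lambda\leq1\}$. A \emph{closed
curve} is a continuous map $\gamma$ from a circle to $\R^3$. Its image is
also denoted by $\gamma$, and its length by $L(\gamma)$. Following
\cite{gw2}, we call $\gamma$ an \emph{inspection curve} if
$L(\gamma)<\infty$ and $\S^2\subset\conv(\gamma)$. This inclusion is
equivalent to
\begin{equation}\label{eq:inspect}
\max_{x\in\gamma}\,\langle x,u\rangle\geq1\qquad\text{for all }u\in\S^2.
\end{equation}
For instance $B$ is an inspection curve: if $u=(u_1,u_2,u_3)$ with
$u_3\geq0$, then the maximum over the upper semicircles is
$|u_1|+(u_2^2+u_3^2)^{1/2}\geq1$, and the case $u_3\leq0$ is symmetric.
Every inspection curve satisfies $|\gamma|\leq L(\gamma)$, because
$\conv(\gamma)$ contains $o$ and has diameter at most $L(\gamma)$.

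A \emph{polygon} $P$ is a closed curve which traces the segments
$p_ip_{i+1}$ in order, where $i\in\Z/n\Z$ and $p_i\neq p_{i+1}$. Set
\[
T_i:=\frac{p_{i+1}-p_i}{|p_{i+1}-p_i|},\qquad
a_i:=\langle p_i,T_i\rangle,\qquad
b_i:=\langle p_i,T_{i-1}\rangle.
\]
The edge $p_ip_{i+1}$ has length $b_{i+1}-a_i$. Hence
\begin{equation}\label{eq:length}
L(P)=\sum_i(b_i-a_i).
\end{equation}
We say that $P$ is \emph{taut} if $a_i\leq b_i$ for all $i$.

\begin{lem}\label{lem:taut}
For any inspection curve $\gamma$ there is a sequence of taut inspection
polygons $P_n$ such that $\limsup L(P_n)\leq L(\gamma)$, and every point of
$\gamma$ is a limit of points $x_n\in\cone(P_n)$.
\end{lem}

\begin{proof}
Let $n$ be so large that $\epsilon:=(L(\gamma)+1)/n<1$. Divide $\gamma$ into
$n$ arcs of equal length. Move the division points by less than $1/n^2$ to
points $y_i$, $i\in\Z/n\Z$, such that each pair $y_i$, $y_{i+1}$ is linearly
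independent. The polygon with vertices $y_i$ has length at most
$L(\gamma)+2/n$, and every point of $\gamma$ is within $\epsilon$ of some
$y_i$. So $\max_i\langle y_i,u\rangle\geq1-\epsilon$ for all $u\in\S^2$.
Consequently the points
\[
p_i:=\lambda_iy_i,\qquad \lambda_i\geq1/(1-\epsilon),
\]
are the vertices of an inspection polygon, however the $\lambda_i$ are
chosen. Its length $L$ is a smooth function of the $\lambda_i$, and
$L\geq\max_i\lambda_i|y_i|$. So $L$ attains a minimum, at a polygon $P_n$.
Then $L(P_n)\leq(L(\gamma)+2/n)/(1-\epsilon)$, and $y_i\in\cone(P_n)$. Since
each $\lambda_i$ is free to increase, at the minimum we have
\[
0\leq\lambda_i\frac{\partial L}{\partial\lambda_i}
=\langle p_i,T_{i-1}-T_i\rangle=b_i-a_i.\qedhere
\]
\end{proof}

\section{The Formula for Excess Length}\label{sec:formula}

Here we compute $L(P)-4\pi$ and deduce \eqref{eq:main}. Define a continuous
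function by
\[
f(y):=\frac{2\sqrt{y-1}}{y}\quad\text{for }y\geq1,\qquad\quad
f(y):=0\quad\text{for }y\leq1.
\]
Since $1-f(y)=(\sqrt{y-1}-1)^2/y$ for $y\geq1$, we have $f\leq1$, with
equality only at $y=2$. For $p\in\R^3$ and $T\in\S^2$ let
\[
A(p,T):=\big\{u\in\S^2\mid\langle p,u\rangle>1,\ \langle T,u\rangle>0\big\}.
\]

\begin{lem}\label{lem:area}
$\displaystyle\area A(p,T)=\int_{-|p|}^{\langle p,T\rangle}f\big(|p|^2-s^2\big)\,ds.$
\end{lem}

\begin{proof}
Choose coordinates so that $p=(|p|,0,0)$ and $T=(\sin\theta,-\cos\theta,0)$
with $|\theta|\leq\pi/2$. Write
\[
u=\big(\sqrt{1-z^2}\cos\phi,\ \sqrt{1-z^2}\sin\phi,\ z\big),\qquad|\phi|\leq\pi,
\]
so that the area element of $\S^2$ is $dz\,d\phi$. Put $w:=|p|\cos\phi$. The
condition $\langle p,u\rangle>1$ reads $w\sqrt{1-z^2}>1$, and forces
$|\phi|<\pi/2$. The condition $\langle T,u\rangle>0$ then reads
$\sin(\theta-\phi)>0$, or $\phi<\theta$. For fixed $\phi\in(-\pi/2,\theta)$,
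the admissible $z$ form an interval of length $2\sqrt{1-w^{-2}}$ if $w>1$,
and there are none otherwise. In both cases their measure is $wf(w^2)$. So
the area is $\int_{-\pi/2}^\theta f(w^2)\,w\,d\phi$. Now substitute
$s=|p|\sin\phi$, for which $ds=w\,d\phi$ and $w^2=|p|^2-s^2$.
\end{proof}

For a polygon $P$ and $u\in\S^2$, let $N(u)$ be the number of components of
the set of parameters $t$ with $\langle P(t),u\rangle>1$.

\begin{prop}\label{prop:formula}
Let $P$ be an inspection polygon. Then $N\geq1$ almost everywhere, and
\begin{equation}\label{eq:formula}
L(P)-4\pi=\int_{\S^2}\big(N(u)-1\big)\,du
+\sum_i\int_{a_i}^{b_i}\Big(1-f\big(|p_i|^2-s^2\big)\Big)\,ds.
\end{equation}
\end{prop}

\begin{proof}
For almost every $u$, the function $g:=\langle P,u\rangle$ is strictly
monotone on each edge, and differs from $1$ at each vertex. Fix such a $u$.
By \eqref{eq:inspect}, $\max g>1$ and $\min g\leq-1$. So $N(u)\geq1$, and the
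components of $\{g>1\}$ are open arcs with $g=1$ at their ends. Along each
of them the local maxima and minima of $g$ alternate, beginning and ending
with a maximum. Thus $N(u)$ is the number of local maxima above level $1$
minus the number of local minima above level $1$. Now $p_i$ is such a
maximum precisely when $u\in A(p_i,T_{i-1})\setminus A(p_i,T_i)$, and such a
minimum precisely when $u\in A(p_i,T_i)\setminus A(p_i,T_{i-1})$. Hence, by
Lemma \ref{lem:area},
\[
\int_{\S^2}N(u)\,du
=\sum_i\big(\area A(p_i,T_{i-1})-\area A(p_i,T_i)\big)
=\sum_i\int_{a_i}^{b_i}f\big(|p_i|^2-s^2\big)\,ds.
\]
Together with \eqref{eq:length} and $\area\S^2=4\pi$, this gives
\eqref{eq:formula}.
\end{proof}

If $P$ is taut, both terms on the right of \eqref{eq:formula} are
nonnegative. So Lemma \ref{lem:taut} yields:

\begin{cor}\label{cor:inequality}
Every inspection curve has length at least $4\pi$.
\end{cor}

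\section{Limits of Taut Polygons}\label{sec:limit}

We turn to the case of equality. Let $\Sigma$ be the sphere of radius
$\sqrt2$ about $o$. We say that $u\in\S^2$ \emph{splits} a closed curve
$\sigma$ if there are parameters $t_1,t_2,t_3,t_4$, in cyclic order for one
of the two orientations, such that $\langle\sigma(t_j),u\rangle>1$ for
$j=1,3$, and $\langle\sigma(t_j),u\rangle<1$ for $j=2,4$.

\begin{prop}\label{prop:limit}
Let $\gamma$ be an inspection curve of length $4\pi$. Then
$\gamma\subset\cone(\sigma)$ for some unit speed inspection curve
$\sigma\subset\Sigma$ which is not split by any $u\in\S^2$.
\end{prop}

\begin{proof}
Take $P_n$ as in Lemma \ref{lem:taut}, parameterized with constant speed on
$\R/4\pi\Z$. By Corollary \ref{cor:inequality}, $L(P_n)\to4\pi$. So both
terms on the right of \eqref{eq:formula} tend to $0$. By the
Arzel\`a--Ascoli theorem we may assume that $P_n$ converges uniformly to a
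$1$-Lipschitz curve $\sigma$. Then $\gamma\subset\cone(\sigma)$, and $\sigma$
satisfies \eqref{eq:inspect}. In particular $L(\sigma)\geq4\pi$, so $\sigma$
has unit speed.

If some unit vector split $\sigma$, then all $u$ in a fixed neighborhood of
that vector would split $P_n$ for large $n$. This would give $N\geq2$ on the
neighborhood, which is impossible since the first term in
\eqref{eq:formula} tends to $0$.

It remains to show that $\sigma\subset\Sigma$. For $P=P_n$ let $\delta$ be
the second term in \eqref{eq:formula}, and set
\[
J_i:=\big\{|p_i|^2-s^2\mid a_i\leq s\leq b_i\big\},\qquad
J:=\bigcup_iJ_i\subset\big[0,L(P)^2\big].
\]
The intervals $J_i$ and $J_{i+1}$ share the number
$|p_i|^2-a_i^2=|p_{i+1}|^2-b_{i+1}^2$, the squared distance from $o$ to the
line $p_ip_{i+1}$. So $J$ is an interval. An extreme value of $|P|^2$
attained inside an edge is one of these squared distances. If it is attained
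at a vertex $p_i$, where the one-sided arclength derivatives of $|P|^2$ are
$2b_i$ and $2a_i$, then $a_ib_i\leq0$, and so $|p_i|^2\in J_i$. Thus $J$
contains both extreme values of $|P|^2$, and hence all its values.

By \eqref{eq:length}, and by the substitution $y=|p_i|^2-s^2$, for which
$|dy/ds|\leq2L(P)$, we have respectively
\[
L(P)\min_J\,(1-f)\leq\delta,\qquad
\int_J(1-f)\,dy\leq\sum_i\int_{J_i}(1-f)\,dy\leq2L(P)\,\delta.
\]
Let $n\to\infty$ along a subsequence for which $J$ converges to a compact
interval. Recall that $1-f$ is positive except at $2$. Since $\delta\to0$,
the first estimate shows that the limit interval contains $2$, and the second
that it is a single point. So $|\sigma|^2\equiv2$.
\end{proof}

\section{The Spherical Curve}\label{sec:spherical}

In this section $\sigma\subset\Sigma$ is a unit speed inspection curve which
no unit vector splits. For $u\in\S^2$ let
\[
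D(u):=\big\{x\in\Sigma\mid\langle x,u\rangle>1\big\}
=\big\{x\in\Sigma\mid\angle(x,u)<\pi/4\big\}.
\]

\begin{lem}\label{lem:support}
If a support plane of $\conv(\sigma)$ contains $\sigma(t_1)$ and
$\sigma(t_3)$, where $t_1\neq t_3$, then it is tangent to $\S^2$.
\end{lem}

\begin{proof}
Since $\S^2\subset\conv(\sigma)$, the plane has an equation
$\langle\,\cdot\,,w\rangle=1$, where $0<|w|\leq1$ and
$\langle\sigma,w\rangle\leq1$. Suppose that $|w|<1$. We will find a vector
which splits $\sigma$.

Write $x_j:=\sigma(t_j)$. The points $x_1$, $x_3$ make angles less than
$\pi/4$ with $w$. By \eqref{eq:inspect}, applied to $-w/|w|$, there is $t_4$
with $\angle(x_4,w)\geq3\pi/4$. So $t_4\neq t_1,t_3$, and
$\angle(x_1,x_4)>\pi/2$. As $\sigma$ is not constant on any arc, the arc
between $t_1$ and $t_3$ which omits $t_4$ contains a parameter $t_2$ with
$x_2\neq x_1,x_3$. Put $v:=w-x_2/2$. Then
\[
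\langle x_j,v\rangle=1-\tfrac12\langle x_j,x_2\rangle>0\quad(j=1,3),\qquad
\langle x_2,v\rangle=\langle x_2,w\rangle-1\leq0.
\]
Since $v\neq0$ and $|w|<1$, there is $s>0$ for which $u:=w+sv$ is a unit
vector. It satisfies $\langle x_j,u\rangle>1$ for $j=1,3$, and
$\langle x_2,u\rangle\leq1$. Turning $u$ slightly away from $x_2$, if
necessary, makes the last inequality strict as well. Finally,
$\angle(x_1,u)<\pi/4$ implies $\angle(x_4,u)>\pi/4$, or
$\langle x_4,u\rangle<1$. So $u$ splits $\sigma$.
\end{proof}

\begin{lem}\label{lem:sum}
There are sets $U,V\subset\S^2$ such that $\langle u,v\rangle\leq0$ for all
$u\in U$, $v\in V$, and each point of $\sigma$ equals $u+v$ for some
$u\in U$, $v\in V$.
\end{lem}

\begin{proof}
First we show that $\Sigma\setminus\sigma$ is a union of caps $D(u)$. Let
$y\in\Sigma\setminus\sigma$, and let $\lambda y$, $\lambda>0$, be the point
where the ray from $o$ through $y$ leaves $\conv(\sigma)$. Take a support
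plane at $\lambda y$. Then $\lambda y$ is a convex combination of points of
$\sigma$ in this plane. At least two distinct points are involved, since
$\lambda y\notin\sigma$. So $\lambda<1$, and by Lemma \ref{lem:support} the
plane is tangent to $\S^2$ at some point $u$. Then $D(u)$ misses $\sigma$,
and it contains $y$ because $\langle y,u\rangle=1/\lambda$.

Lemma \ref{lem:support}, applied to the tangent planes of $\Sigma$, also
shows that $\sigma$ is simple. By the Jordan curve theorem,
$\Sigma\setminus\sigma$ has two components $\Omega$, $\Omega'$, and $\sigma$
is the boundary of each. Let $U$ and $V$ be the closures of
$\{u\mid D(u)\subset\Omega\}$ and $\{v\mid D(v)\subset\Omega'\}$. Disjoint
caps of angular radius $\pi/4$ have centers at least $\pi/2$ apart. So
$\langle u,v\rangle\leq0$ on $U\times V$. Any $x\in\sigma$ is a limit of
points of $\Omega$ and of points of $\Omega'$, and each of these sets is a
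union of caps. By compactness there are $u\in U$ and $v\in V$ with
$\langle x,u\rangle\geq1$ and $\langle x,v\rangle\geq1$. Then $x=u+v$, since
\[
|x-u-v|^2=4+2\langle u,v\rangle-2\langle x,u\rangle-2\langle x,v\rangle\leq0.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:baseball}
In suitable orthonormal coordinates centered at $o$, $\sigma\subset B$.
\end{prop}

\begin{proof}
Suppose that $U$ contains a basis of $\R^3$, and let $w$ be the unit vector
in the direction of the sum of this basis. No $v\in V$ is orthogonal to the
whole basis, so $\langle v,w\rangle<0$ on $V$. Hence
$\langle u+v,w\rangle<1$ on $U\times V$, contrary to \eqref{eq:inspect}.
Thus $U$ is orthogonal to a unit vector $e_1$, and likewise $V$ is orthogonal
to a unit vector $e_2$. By \eqref{eq:inspect}, some point $u+v$ of $\sigma$
has $1\leq\langle u+v,e_1\rangle=\langle v,e_1\rangle$. So $e_1=v\in V$, and
therefore $e_1\perp e_2$.

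Take $e_1$, $e_2$ as the first two coordinate vectors. Each point of $\sigma$
then has the form
\[
x=u+v=(0,u_2,u_3)+(v_1,0,v_3),\qquad\text{with}\quad u_3v_3=0,
\]
because $|x|^2=2$. Since $\sigma$ is connected and $o\in\conv(\sigma)$, the
curve meets every plane through $o$. At a point with vanishing first
coordinate we have $v=(0,0,\pm1)$. Orient the third axis so that this vector
is $(0,0,-1)$. Then $u_3\geq0$ throughout $U$. So at a point with vanishing
second coordinate we have $u=(0,0,1)$, which gives $v_3\leq0$ throughout $V$.
Now any $x\in\sigma$ equals $(\pm1,u_2,u_3)$ if $v_3=0$, and
$(v_1,\pm1,v_3)$ if $u_3=0$. In both cases $x\in B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

There is nothing to prove if $r=0$. Otherwise, after a translation and a
dilation, $r=1$ and $\gamma$ is an inspection curve. Then \eqref{eq:main} is
Corollary \ref{cor:inequality}.

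Suppose that $L=4\pi$. By Propositions \ref{prop:limit} and
\ref{prop:baseball} we may assume that $\gamma\subset\cone(B)$. Let
$u=(0,y,z)\in\S^2$ with $z>0$. On $B$, and hence on $\cone(B)$, we have
$\langle\,\cdot\,,u\rangle\leq1$, with equality only at the two points
$(\pm1,y,z)$. Their midpoint $u$ belongs to $\conv(\gamma)$, so both of them
lie on $\gamma$. In the same way $\gamma$ contains $(x,\pm1,z)$ whenever
$x^2+z^2=1$ and $z<0$. Since $\gamma$ is compact, $B\subset\gamma$.

Finally parameterize $\gamma$ by arclength on $[0,4\pi]$. A $1$-Lipschitz map
does not increase one-dimensional Hausdorff measure. So the closed set
$\gamma^{-1}(B)$ has measure $4\pi$, and is therefore all of $[0,4\pi]$.
Hence $\gamma=\beta\circ\phi$, where $\beta\colon\R\to B$ is a periodic
arclength parameterization of $B$ and $\phi\colon[0,4\pi]\to\R$ is
continuous. The total variation of $\phi$ is $L=4\pi$, while its range has
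length at least $4\pi$ because $\gamma$ covers $B$. So $\phi$ is monotone,
and $\gamma$ runs exactly once around $B$. \qed

\end{document}
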